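# An elementary proof of the recovery theorem for superfast iterative hard thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Cai, Xu and Yang showed that superfast iterative hard thresholding (SIHT) recovers a low-rank Hankel matrix from Gaussian measurements at a quadratic rate. Their proof rests on a chaos-process inequality and the majorizing measure theorem. We give a short self-contained proof whose only probabilistic tools are the scalar Bernstein inequality and the union bound. The original argument also omits a large-noise range of its statement, which we prove separately with the same tools.

## 1. The theorem

**Setting.** Let $n_1\le n_2$ and $N=n_1+n_2-1\ge2$. Put
$$c_s=n_2/n_1,\qquad L=c_s+\log N,\qquad \Lambda=L\log N .$$
Indices start at $0$. Let $w_k=\min(k+1,n_1,N-k)$, and define the isometry $\mathcal G:\mathbb C^N\to\mathbb C^{n_1\times n_2}$ by $(\mathcal Gz)_{ij}=z_{i+j}/\sqrt{w_{i+j}}$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\langle u,v\rangle=u^Hv$.

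Suppose $X_\star=\mathcal Gz_\star$ has rank $r$, least nonzero singular value $s$, and norm $\kappa s$. We observe $y=Bz_\star+\xi\in\mathbb C^m$. The entries of $B$ are $\mathcal{CN}(0,1/m)$, those of $\xi$ are $\mathcal{CN}(0,\sigma^2/m)$, and all are independent.

**The algorithm.** For $X$ of rank $r$, let $Q_X,R_X$ project onto the orthogonal complements of its column and row spaces. Then $P_XZ=Z-Q_XZR_X$ is the orthogonal projection onto the tangent space at $X$, whose elements have rank at most $2r$. Let $\mathcal T_r$ be the rank-$r$ truncated SVD. For $t\ge1$, SIHT sets
$$W_t=\operatorname*{argmin}_{Z=P_{X_{t-1}}Z}\ \|B\mathcal G^*Z-y\|^2+\|Z-\mathcal G\mathcal G^*Z\|_F^2,\qquad X_t=\mathcal T_rW_t .$$

To initialize, put
$$F(Z)=\mathcal G\big(\mathcal G^*Z+B^H(y-B\mathcal G^*Z)\big).$$
Split the measurements into $T+1$ blocks of size $\tilde m=m/(T+1)$, labelled $t=-T,\dots,0$. Let $F_t$ be the map $F$ formed from block $t$ of $(B,y)$, rescaled by $\sqrt{T+1}$. Set
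$$X_{-T}=\mathcal T_rF_{-T}(0),\qquad X_t=\mathcal T_rP_{X_{t-1}}F_t(X_{t-1})\quad(-T<t\le0).$$
This is the resampling initialization of [1]. For $T=0$ it is the one-step initialization $X_0=\mathcal T_r(\mathcal GB^Hy)$.

**Theorem.** *For any fixed $C_1$ there are constants $C_0,C$ with the following property. Assume one of:*

- **(i)** $T=0$ *and* $m\ge C_0\,r(\kappa^2r+\sigma^2/s^2)\Lambda$;
- **(iia)** $T\ge\log_2r$ *and* $\tilde m\ge C_0(\kappa^2r+r\sigma^2/s^2)\Lambda$;
- **(iib)** $\log_2r\le T\le C_1\log N$ *and* $\tilde m\ge C_0(\kappa^2r+\sigma^2/s^2)\Lambda$.

*Then, with probability at least $1-(T+1)N^{-(c_s+\log N)}$, all iterates are well defined and*
$$\|\mathcal G^*X_t-z_\star\|\le\|X_t-X_\star\|_F\le2^{-2^t}s+C\sigma\sqrt{r\Lambda/m}\qquad\text{for all }t\ge0.$$

Cases (i) and (iib) give parts (i) and (ii) of the main theorem of [1]. Part (ii) is printed with the condition $m\gtrsim\log r\,(\kappa^2r+\sigma^2/s^2)\Lambda$. It is derived there from $m=(T+1)\tilde m$, so the factor $\log r$ stands for the number of blocks. This reading is necessary: literally, the condition is empty for $r=1$ and allows more blocks than measurements.

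**The previous proof.** The only proof we know is that of [1]. It treats the noise, the two initializations and an inverse tangent-space operator separately. It imports Lemmas 4, 10 and 12 of the companion paper [2], and the proofs of its Lemmas 6–8. It also imports the lifted restricted isometry property, which [2] derives from the Krahmer–Mendelson–Rauhut inequality [4], Talagrand's majorizing measure theorem and a norm bound for random Hankel matrices.

For resampling, that argument yields (iia) but not (iib). Its last step uses $\sqrt{2r}\,\sigma\sqrt{C\Lambda/\tilde m}\le s/32$, which requires $\tilde m\gtrsim r\sigma^2\Lambda/s^2$. The stated hypothesis implies this when $\sigma\lesssim\|X_\star\|$, but in general it can fall short by a factor of order $r$. The later paper [3] concerns noiseless, unstructured matrix sensing and does not cover this theorem.

**What is new.** Sections 2 and 3 replace the whole previous argument, including its imports. They rest on three observations.

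1. For low-rank $H$, the vector $\mathcal G^*H$ has Fourier coefficients of small $\ell_1$ norm. Sampling them reduces all uniform estimates to a finite set, with no approximation error and no chaining.
2. The noise is one more column of $B$. A single lemma then controls restricted isometry, noise and initialization.
3. A SIHT step is the implicit version of an initialization step, so one error inequality covers both.

Section 4 proves (iib). It has no counterpart in [1] and is needed only when $\sigma\gg\|X_\star\|$.

**Borrowed ideas.** The sampling is Maurey's method [5], used much as in Oliveira's transfer principle [6]. The curvature bound in Lemma 3 is from [7], and the local quadratic recursion appears in [1]; see also [8]. Section 4 adapts the virtual sequences of Stöger and Zhu [9], also used in [3]. Lemma 6 is related to Peller's work on the averaging projection [10]. We prove what we need of each.

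**Conventions.** Rescale so that $s=1$. Constants implied by $\lesssim$ never depend on $C_0$, which is chosen last. An estimate holds *w.h.p.* if, for each $K$, it fails with probability at most $e^{-K\Lambda}$ once its implied constant is large enough in terms of $K$. Note that $\Lambda\ge\max(1,\log N)$ and $e^{-\Lambda}=N^{-(c_s+\log N)}$. Such estimates survive a union bound over $e^{O(\Lambda)}$ instances.

We use Bernstein's inequality [11, §2.8] in the following form. Let $\zeta_i$ be independent, each a product $\bar gg'$ of two possibly dependent $\mathcal{CN}(0,1)$ variables. For real $\lambda_i$ and $\tau\ge1$, with probability at least $1-e^{-\tau}$,
$$\Big|\sum_i\lambda_i(\zeta_i-\mathbb E\zeta_i)\Big|\lesssim\|\lambda\|_2\sqrt\tau+\|\lambda\|_\infty\tau.\tag{1}$$

## 2. One concentration lemma

For an integer $q\ge1$, let $\mathcal K_q=\{\mathcal G^*H:\operatorname{rank}H\le q,\ \|H\|_F\le1\}$.

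**Lemma 1.** *There is a set $S_q\subset\mathbb C^N$ with $\log|S_q|\lesssim q\Lambda$ such that every $z\in\mathcal K_q$ is the mean of a random vector $a\in S_q$ with $\mathbb E\|a\|^2\le2$.*

*Proof.* Let $\omega=e^{2\pi\mathrm i/N}$ and $\phi_l=(\omega^{lk}/\sqrt{w_k})_k$ for $0\le l<N$. Then
$$\|\phi_l\|^2=\sum_k1/w_k\le c_s+2\log N\le2L.$$
The antidiagonal sums of $uv^T$ form the convolution of $u$ and $v$. With $\hat u_l=N^{-1/2}\sum_iu_i\omega^{-il}$, this gives
$$\mathcal G^*(uv^T)=\sum_l\hat u_l\hat v_l\,\phi_l,\qquad\sum_l|\hat u_l\hat v_l|\le\|u\|\|v\|.\tag{2}$$
By the SVD, each $z\in\mathcal K_q$ therefore equals $\sum_lc_l\phi_l$ with $\sum_l|c_l|\le\sqrt q$. So $z$ is a convex combination of the $4N$ vectors $\pm\sqrt{2q}\,\phi_l$ and $\pm\mathrm i\sqrt{2q}\,\phi_l$, each of squared norm at most $4qL$.

Let $a$ be the average of $n=\lceil4qL\rceil$ independent draws from this convex combination. Then $\mathbb Ea=z$ and $\mathbb E\|a\|^2\le\|z\|^2+4qL/n\le2$. Take for $S_q$ the set of all averages of $n$ of the $4N$ vectors, so that $|S_q|\le(4N)^n$. ∎

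Write $\xi=\sigma b$, where $b$ is an independent copy of a column of $B$. Put
$$A=[\,B\ \ b\,],\qquad M=A^HA-I.$$
Regard $\mathbb C^N$ as a subspace of $\mathbb C^{N+1}$, let $e_N$ be the extra coordinate vector, and set $\mathcal Ge_N=0$. Substituting $y=Bz_\star+\sigma b$ gives
$$F(Z)=X_\star+\mathcal GMx(Z),\qquad x(Z):=\mathcal G^*(X_\star-Z)+\sigma e_N.\tag{3}$$
Each rescaled block has its own matrix $M_t$. Identity (3) and the next lemma hold for it too, with $\tilde m$ in place of $m$.

**Lemma 2.** *Let $m\ge q\Lambda$, and let $V$ be a fixed set of at most $N+2$ unit vectors in $\mathbb C^{N+1}$. Then w.h.p.*
$$|\langle v,Mv'\rangle|\lesssim\sqrt{q\Lambda/m}\qquad\text{for all }v,v'\in\mathcal K_q\cup V.$$

*Proof.* Apply (1) with $\lambda_i=1/m$ and with $\tau$ a large multiple of $q\Lambda$. By the union bound, w.h.p.
$$|\langle a,Ma'\rangle|\lesssim\sqrt{q\Lambda/m}\,\|a\|\|a'\|\qquad\text{for all }a,a'\in S_q\cup V.$$
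Fix such an $M$. Represent $v,v'$ by independent $a,a'$ as in Lemma 1, letting a vector in $V$ represent itself. Then $|\langle v,Mv'\rangle|\le\mathbb E|\langle a,Ma'\rangle|$ and $\mathbb E\|a\|\|a'\|\le2$. ∎

## 3. Proof of (i) and (iia)

**Lemma 3.** *Let $X$ have rank $r$, and let $W=P_XY$. Then*
$$\begin{aligned}\|W-X_\star\|&\le\|X-X_\star\|^2+2\|Y-X_\star\|,\\ \|W-X_\star\|_F&\le\|X-X_\star\|\,\|X-X_\star\|_F+\|P_X(Y-X_\star)\|_F.\end{aligned}$$
*Applying $\mathcal T_r$ to any matrix at most doubles its distance to $X_\star$, in either norm.*

*Proof.* The pseudoinverse $X_\star^+$ has norm $1$. Since $Q_XX=0$ and $XR_X=0$,
$$W-X_\star=P_X(Y-X_\star)-Q_X(X_\star-X)X_\star^+(X_\star-X)R_X.$$
Also $P_XE=(I-Q_X)E+Q_XE(I-R_X)$ has norm at most $2\|E\|$. This gives both bounds. The last claim holds because $\mathcal T_r$ gives a best rank-$r$ approximation in both norms. ∎

The SIHT objective is convex with gradient $2(Z-F(Z))$. So $W_t$ is characterized by $W_t=P_{X_{t-1}}F(W_t)$. Put $M_t=M$ for $t\ge1$, and define
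$$Z_t=\begin{cases}0,&t=-T,\\X_{t-1},&-T<t\le0,\\W_t,&t\ge1,\end{cases}\qquad x_t=x(Z_t),\qquad Y_t=X_\star+\mathcal GM_tx_t.$$
By (3), $X_{-T}=\mathcal T_rY_{-T}$, and every later step has the form
$$W_t=P_{X_{t-1}}Y_t,\qquad X_t=\mathcal T_rW_t.$$
Write
$$\beta_t=\|Y_t-X_\star\|,\qquad d_t=\|X_t-X_\star\|,\qquad f_t=\|X_t-X_\star\|_F\le\sqrt{2r}\,d_t.$$
The inductions below keep $d_t<1$, so $X_t$ has rank exactly $r$. Finally, put
$$\epsilon=\sqrt{\Lambda/\tilde m},\qquad\gamma=(\kappa\sqrt r+\sigma)\epsilon.$$
In all three cases $\gamma^2\le2/C_0$, so $\gamma$ is as small as we wish.

**Initialization.** For $t\le0$, the vector $x_t$ is independent of $M_t$. Condition on it and apply Lemma 2 with $q=1$ and $V=\{x_t/\|x_t\|\}$; the case $x_t=0$ is trivial. W.h.p.,
$$\beta_t\lesssim\epsilon\|x_t\|\le\epsilon(\|Z_t-X_\star\|_F+\sigma).$$
Thus $d_{-T}\le2\beta_{-T}\lesssim\gamma$. As long as $d_{t-1}\le1/8$, Lemma 3 gives
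$$d_t\le2d_{t-1}^2+C\epsilon(\sqrt r\,d_{t-1}+\sigma)\le\tfrac12d_{t-1}+C\epsilon\sigma.$$
By induction,
$$d_t\lesssim2^{-(T+t)}\gamma+\epsilon\sigma\lesssim\gamma,\qquad\beta_t\lesssim\gamma\qquad(-T\le t\le0).\tag{4}$$

**Iteration.** Apply Lemma 2 with $q=4r$ and $V=\{e_N\}$, and test against unit matrices in the tangent space. W.h.p., for all $X$ of rank $r$ and all $H$ of rank at most $4r$,
$$\|P_X\mathcal GM\mathcal G^*H\|_F\le\delta\|H\|_F,\qquad\|P_X\mathcal GMe_N\|_F\le\delta,\tag{5}$$
where $\delta=C\sqrt{r\Lambda/m}\le1/2$. In particular $P_XF$ is a contraction of the tangent space, so $W_t$ exists and is unique. For $t\ge1$, Lemma 3 gives
$$\|W_t-X_\star\|_F\le d_{t-1}f_{t-1}+\delta(\|W_t-X_\star\|_F+\sigma).$$
With $\nu=4\delta\sigma$, it follows that
$$f_t\le2\|W_t-X_\star\|_F\le4d_{t-1}f_{t-1}+\nu.\tag{6}$$
Hence $f_t\le\max(8f_{t-1}^2,2\nu)$. Since $8(2\nu)^2\le2\nu$ for $\nu\le1/16$, induction gives
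$$f_0,\nu\le\tfrac1{16}\quad\Longrightarrow\quad f_t\le\max\big(\tfrac18\,2^{-2^t},\,2\nu\big)\ \text{ for all }t\ge0.\tag{7}$$

By (4), both $f_0$ and $\nu$ are $\lesssim\sqrt r\,(2^{-T}\gamma+\epsilon\sigma)$. Under (i) or (iia) this is $\lesssim C_0^{-1/2}$, so (7) gives the required bound. We used Lemma 2 at most $T+2$ times. With $K=2$, the failure probability is at most $(T+2)e^{-2\Lambda}\le(T+1)e^{-\Lambda}$. This proves (i) and (iia). ∎

## 4. Large noise: proof of (iib)

Now $\nu$ may be large, so (7) need not apply. We show instead that $d_t$ stays small, which makes (6) a linear contraction. Here $T+1\le e^{O(\Lambda)}$, so the estimates of Section 3 hold together w.h.p.

### 4.1 Three estimates

Let $\eta=1/100$ and $\mathcal B=\{W:\|W-X_\star\|\le\eta\}$.

**Lemma 4.** *Let $W,W'\in\mathcal B$, $X=\mathcal T_rW$ and $X'=\mathcal T_rW'$. Then $\|X-X'\|_F\le2\|W-W'\|_F$, and for every $Y$,*
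$$\|(P_X-P_{X'})Y\|_F\le3(\|Y-X_\star\|+2\eta)\,\|X-X'\|_F.$$

*Proof.* Both $X$ and $X'$ are within $2\eta$ of $X_\star$. Write $Q,R,Q',R'$ for their projections. Since $Q$ and $Q'$ have equal rank,
$$\|Q-Q'\|_F=\sqrt2\,\|Q'(I-Q)\|_F=\sqrt2\,\|Q'(X-X')X^+\|_F\le\tfrac32\|X-X'\|_F.$$
The same bound holds for $R-R'$. Next,
$$(P_X-P_{X'})Y=(Q'-Q)(Y-X')R'+Q(Y-X)(R'-R),$$
which proves the second claim. For the first, apply it with $Y=W$ in the identity $X-X'=(P_X-P_{X'})W+P_{X'}(W-W')$. ∎

**Lemma 5.** *Fix a unit vector $a\in\mathbb C^{N+1}$ and let $\Pi=I-aa^H$. Let $X$ of rank $r$ and $Z$ of rank at most $2r$ be random, with $(X,Z,A\Pi)$ independent of $Aa$. Then w.h.p.*
$$\|P_X\mathcal GMa\|_F+\|P_X\mathcal G\Pi Ma\|_F\lesssim\theta:=\epsilon\big(1+\sqrt{r/\log N}\big),$$
$$|\langle a,Mx(Z)\rangle|\lesssim\epsilon(\|Z-X_\star\|_F+\sigma).$$
*The same holds with a rescaled block in place of $A$.*

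*Proof.* We have $Ma=\Pi Ma+\langle a,Ma\rangle a$, and $|\langle a,Ma\rangle|\lesssim\epsilon$ w.h.p. by Lemma 2. It therefore suffices to treat $\Pi Ma=(A\Pi)^HAa$.

Let $\Gamma$ be a linear map independent of the Gaussian vector $Aa$. Applying (1) with the squared singular values of $\Gamma$ gives, w.h.p.,
$$\|\Gamma Aa\|\lesssim\epsilon\big(\|\Gamma\|+\|\Gamma\|_{HS}/\sqrt\Lambda\big),$$
where $HS$ denotes the Hilbert–Schmidt norm.

Apply Lemma 2 with $q=4r$ and with $V$ consisting of $a$, $e_N$ and the normalized $\phi_l$. W.h.p., $\|A\Pi v\|\le\|Av\|+\|Aa\|\lesssim1$ for all $v\in\mathcal K_{4r}\cup V$. The choice $\Gamma=(A\Pi x(Z))^H$ now gives the second claim.

For the first claim, take $\Gamma=P_X\mathcal G(A\Pi)^H$, so that $\|\Gamma\|\lesssim1$. For a unit vector $u$, (2) and Parseval's identity give
$$\sum_k\|A\Pi\mathcal G^*(ue_k^T)\|^2\le\sum_l|\hat u_l|^2\|A\Pi\phi_l\|^2\lesssim L,$$
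and likewise for $e_kv^H$. The projection $P_X$ is dominated by the sum of the commuting projections $E\mapsto(I-Q_X)E$ and $E\mapsto E(I-R_X)$. Summing over the $2r$ singular vectors $u,v$ of $X$ therefore gives $\|\Gamma\|_{HS}^2\lesssim rL$, as required. ∎

**Lemma 6.** *For $q=1$, the random vector of Lemma 1 satisfies $\mathbb E|\langle a,\mathcal G^*Z\rangle|\lesssim\sqrt{\log N}\,\|Z\|$ for every fixed $Z$.*

*Proof.* The vector $a$ averages at least $4L$ independent draws. By computing the variance and mean of $\langle a,\mathcal G^*Z\rangle$, we see that it suffices to prove, for unit $u,v$,
$$\|\mathcal G\phi_l\|_*\lesssim\sqrt\Lambda,\qquad\|\mathcal G\mathcal G^*(uv^T)\|_*\lesssim\sqrt{\log N}.\tag{8}$$

Put $k=i+j+1$, and write $h(k)\circ H$ for the matrix $(h(k)H_{ij})$. For $\rho>0$, the function $(1-|k|/\rho)_+$ is an average of characters $e^{\mathrm ik\vartheta}$, because the Fejér kernel is nonnegative. Each character acts on $H$ by diagonal unitaries on both sides. So this multiplier does not increase nuclear norms. Moreover,
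$$\frac1{w_{k-1}}=\frac1{n_1}+h(k)+h(N+1-k),\qquad h(k)=\Big(1-\frac k{n_1}\Big)_+\frac1k .$$
Reversing the rows and columns swaps the last two terms. Thus it suffices to treat the multipliers $1/n_1$ and $1/k$ in place of $1/w_{k-1}$.

Up to diagonal unitaries, $\mathcal G\phi_l$ is the matrix $(1/w_{k-1})$. The constant matrix $(1/n_1)$ has nuclear norm $\sqrt{c_s}$. The matrix $(1/k)$ is a submatrix of the positive definite $N\times N$ Hilbert matrix, whose trace is $O(\log N)$. This proves the first bound in (8).

Next, $\mathcal G\mathcal G^*H=(1/w_{k-1})\circ\mathcal SH$, where $(\mathcal SH)_{ij}=\sum_pH_{i+p,j-p}$ and entries out of range are zero. Each shift in this sum is a nuclear-norm contraction. Only $|p|<n_1$ occur, so the multiplier $1/n_1$ contributes at most $2$. For $1/k$, use
$$k^{-1}\circ\mathcal S(uv^T)=k^{-2}\circ\mathcal S(k\circ uv^T),\qquad k^{-2}=6\int_1^\infty\rho^{-3}(1-k/\rho)_+\,d\rho.$$
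The antidiagonals $k<\rho$ involve fewer than $2\rho$ shifts, and only the corner $i+1,j+1<\rho$. That corner of $k\circ uv^T$ has nuclear norm at most $U_\rho+V_\rho$, where $U_\rho^2=\sum_{i+1<\rho}(i+1)^2|u_i|^2$ and $V_\rho$ is defined likewise from $v$. Hence
$$\|k^{-1}\circ\mathcal S(uv^T)\|_*\le12\int_1^\infty\rho^{-2}(U_\rho+V_\rho)\,d\rho.$$
Since $\int_1^\infty\rho^{-3}U_\rho^2\,d\rho=1/2$, Cauchy–Schwarz gives $\int_1^N\rho^{-2}U_\rho\,d\rho\le\sqrt{\log N}$. The integral beyond $N$ is at most $1$, because $U_\rho\le N$. The same bounds hold for $V_\rho$. ∎

### 4.2 The iterates stay close in spectral norm

Set $W_{-T}=X_{-T}$. We prove by induction that $\beta_t\le\eta/4$ for all $t$. For $t\le0$ this follows from (4).

Let $t\ge1$, and assume the bound for all $j<t$. Since $(2\eta)^2+\eta/2\le\eta$, Lemma 3 gives successively $W_j\in\mathcal B$ and $d_j\le2\eta$ for $j<t$. Together with (6), this yields
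$$\epsilon\|x_j\|\le\epsilon(\|Z_j-X_\star\|_F+\sigma)\lesssim\gamma\qquad(j\le t).\tag{9}$$

**A comparison run.** Let $a$ be a nonzero element of $S_1$, normalized to unit length, and let $\Pi=I-aa^H$. We rerun steps $j=t-T,\dots,t$, starting from $W'_{t-T-1}=X_\star$ and using $\Pi M_j\Pi$ in place of $M_j$:
$$X'_{j-1}=\mathcal T_r(\pi W'_{j-1}),\qquad W'_j=P_{X'_{j-1}}(X_\star+\mathcal G\Pi M_j\Pi x'_j),\qquad x'_j=x(Z'_j).$$
Here $\pi$ is the Frobenius-nearest-point map onto the convex set $\mathcal B$, and is 1-Lipschitz. As before, $Z'_j=X'_{j-1}$ for $j\le0$ and $Z'_j=W'_j$ for $j\ge1$. If the implicit equation has no unique solution, put $W'_j=X_\star$.

The run is a function of $A\Pi$, so it is independent of $Aa$. All $t>T$ give the same run, up to relabelling. Over all $a$ and all $t$ there are therefore only $|S_1|(T+1)^2=e^{O(\Lambda)}$ distinct steps.

Consequently, on a single event that holds w.h.p., Lemma 5 applies to $(X'_{j-1},Z'_j)$ and $M_j$ at every such step. We include in this event Lemma 2 for every $M_j$ and every $a$, with $q=4r$ and $V=\{a\}$. Expanding $\Pi=I-aa^H$ then shows that the implicit equations are contractions, so the fallback is never used. The rest of the induction is deterministic.

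**Comparing the runs.** Put
$$\Delta_j=\|W_j-W'_j\|_F,\qquad D_j=\|Z_j-Z'_j\|_F,\qquad\alpha_j=|\langle a,x_j\rangle|/\sqrt{\log N}.$$
Lemma 4 gives $D_j\le2\Delta_{j-1}+\Delta_j$. Write $P'=P_{X'_{j-1}}$. Since $M_j-\Pi M_j\Pi=aa^HM_j+\Pi M_jaa^H$,
$$W_j-W'_j=(P_{X_{j-1}}-P')Y_j+P'\mathcal G\big[M_j(x_j-x'_j)+\langle a,M_jx'_j\rangle a+\langle a,x'_j\rangle\Pi M_ja\big].$$
The Frobenius norms of the four terms are bounded as follows.

1. By Lemma 4, the first is at most $6(\beta_j+2\eta)\Delta_{j-1}$.
2. By Lemma 2, as in (5), the second is $\lesssim\gamma D_j$.
3. By Lemma 5 and (9), the third is at most $|\langle a,M_jx'_j\rangle|\lesssim\gamma(1+D_j)$.
4. By Lemma 5 and (9), the fourth is $\lesssim\theta(|\langle a,x_j\rangle|+D_j)\lesssim\gamma(1+\alpha_j+D_j)$.

For small $\gamma$, rearranging gives
$$\Delta_j\le(7\beta_j+\tfrac14)\Delta_{j-1}+1+\alpha_j.\tag{10}$$
For $j<t$ the coefficient is at most $1/2$, and $\Delta_{t-T-1}\le\sqrt{3r}\,\eta\le2^T$. Hence
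$$\Delta_{t-1}\lesssim1+\sum_{j=t-T}^{t-1}2^{j-t}\alpha_j.$$
Item 3 and Lemma 2 give $|\langle a,Mx_t\rangle|\lesssim\gamma(1+\Delta_t)$. Using (10) with $j=t$, we obtain
$$|\langle a,Mx_t\rangle|\lesssim\gamma(1+\beta_t)\Big(\|a\|+\sum_{j=t-T}^{t-1}2^{j-t}\alpha_j\Big)+\gamma\alpha_t.\tag{11}$$

**Averaging.** Inequality (11) involves only the true iterates and is homogeneous in $a$, so it holds for all $a\in S_1$. Choose $z\in\mathcal K_1$ with $\langle z,Mx_t\rangle=\beta_t$, and average (11) over the random $a$ that represents $z$.

Lemma 6 gives $\mathbb E\alpha_j\lesssim\|Z_j-X_\star\|$. This norm is at most $2\eta$ for $t-T\le j<t$. For $j=t$ it is at most $1+2\beta_t$, by Lemma 3. Therefore $\beta_t\lesssim\gamma(1+\beta_t)$. For small $\gamma$ this gives $\beta_t\le\eta/4$ and completes the induction.

In particular, $d_t\le2\eta$ for all $t$.

### 4.3 End of the proof

For $-T<t\le0$, condition on the earlier blocks. Apply Lemma 5 to block $t$ with $X=X_{t-1}$ and $a=x_t/\|x_t\|$. Lemma 3, (4) and $\theta\lesssim\gamma$ give, w.h.p.,
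$$f_t\le2d_{t-1}f_{t-1}+C\theta(f_{t-1}+\sigma)\le\tfrac12f_{t-1}+C\theta\sigma.$$
Since $2^T\ge r$ and $T+1\lesssim\log N$,
$$f_0\lesssim2^{-T}\sqrt r\,\gamma+\epsilon\sigma+\sigma\sqrt{\frac{r\Lambda}{m}\cdot\frac{T+1}{\log N}}\lesssim\gamma+\nu.$$

If $\nu\le\gamma$, then $f_0,\nu\le1/16$, and (7) finishes the proof. If $\nu>\gamma$, then (6) and $d_t\le2\eta$ give $f_t\le\frac12f_{t-1}+\nu$ for $t\ge1$. Hence
$$f_t\le\max(f_0,2\nu)\lesssim\nu\lesssim\sigma\sqrt{r\Lambda/m}\qquad(t\ge0).$$
We used $e^{O(\Lambda)}$ estimates that each hold w.h.p. Choosing $K$ large, and then $C_0$ large, makes the total failure probability at most $e^{-\Lambda}$. This proves (iib). ∎
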